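\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\def\bs{{\boldsymbol{s}}} \def\by{{\boldsymbol{y}}}
\def\bS{{\boldsymbol{S}}} \def\bW{{\boldsymbol{W}}}
\def\bY{{\boldsymbol{Y}}} \def\bZ{{\boldsymbol{Z}}}
\def\bmu{{\boldsymbol{\mu}}} \def\bD{{\boldsymbol{\Delta}}}
\def\Prob{\mathsf{P}} \def\Exp{\mathsf{E}}

\begin{document}

\title{Gaussian Many-Access Channels with Random User Activities:
The Union Bound Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A many-access channel has a population of transmitters that grows with the
blocklength, and an unknown subset of them is active in each block. Chen and
Guo found the symmetric capacity of the Gaussian model using a two-stage
receiver and an error exponent analysis for each stage. This paper gives a
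short proof of their theorem. Achievability follows from the pairwise union
bound for a single nearest-neighbor decoder, which is summed by the binomial
theorem. The converse is a volume bound. When the average number of active
users is unbounded, the proof also yields a strong converse and removes the
growth assumption on the total number of users.
\end{abstract}

\section{Introduction}

Classical coding theorems for multiple access keep the number of users fixed.
In the many-access channel (MnAC) of Chen and Guo~\cite{CG}, the population
$\ell$ and the average number $k$ of active users may both grow with the
blocklength $n$. Their main theorem says that the active users share the sum
capacity $\frac n2\log(1+kP)$, after the entropy of the activity pattern has
been deducted from it.

The proof is sketched in~\cite{CG} and completed in~\cite{CCG}, which is the
only full proof known to us. Each codeword begins with a signature. The
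receiver identifies the active users from the signatures and then decodes
their messages. In each stage the errors are sorted into classes, and an
exponent of Gallager's type~\cite{Gallager} is bounded from below uniformly
over the classes. The converse uses a truncated form of Fano's inequality.
The same channel has since been studied under an energy
criterion~\cite{RK}.

The exponentially many error events are regarded in~\cite{CG} as an obstacle
to the simple union bound. In this paper we show that this bound suffices.
For Gaussian codebooks it loses a constant per channel use, whereas the sum
capacity per channel use diverges with $k$. What has to be checked is that
errors of all sizes are controlled at once, from one wrong codeword to all of
them. Bernoulli's inequality bounds each pairwise error probability by a
product with one factor for each missed codeword and one for each false
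codeword. The sum over all errors then factors. No signatures, error classes
or optimized exponents are needed. The only coding theorem we invoke is
Shannon's single-user theorem, and only for a bounded population.

Several ingredients have appeared before. The constant gap between cutoff
rate and capacity at high signal-to-noise ratio is
classical~\cite{Gallager}. The closest arguments are in sparse regression with
known support size. There the pairwise Gaussian bound was used for approximate
recovery by Reeves, Xu and Zadik~\cite{RXZ}, and for exact recovery by
Mazumdar and Sangwan~\cite{MS}, whose condition retains a maximum over the
number of errors. Concavity in the number of errors is exploited by Joseph and
Barron~\cite{JB}. Decoding a set of codewords in one step, and silencing those
of excessive power, follows Polyanskiy~\cite{Pol}. Our converse is Shannon's
volume argument~\cite{Shannon} in the style of Verd\'u and Han~\cite{VH}. The
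contribution here is the factorization in Section~\ref{sec:ach} and the
resulting short proof of the theorem.

Throughout, vectors are boldface, $\|\cdot\|$ is the Euclidean norm, $H_2$ is
the binary entropy function, and information is measured in nats. Limits are
taken as $n\to\infty$, and the subscript $n$ is usually dropped.

\section{System Model}
\label{sec:model}

Fix $P>0$. At blocklength $n$ there are $\ell=\ell_n$ users, each active with
probability $\alpha=\alpha_n\in(0,1]$, and $k=k_n=\alpha\ell$. The receiver
observes
\begin{equation}
\bY=\sum_{i=1}^{\ell}\bs_i(W_i)+\bZ ,
\end{equation}
where $\bZ$ is standard Gaussian in $\mathbb R^n$ and independent of
$\bW=(W_1,\dots,W_\ell)$.

\begin{definition}
An $(M,n)$ code gives each user $i$ the codewords $\bs_i(0)=\mathbf 0$ and
$\bs_i(1),\dots,\bs_i(M)\in\mathbb R^n$, with $\|\bs_i(w)\|^2\le nP$, and gives
the receiver a decoder $\mathcal D$. The messages $W_i$ are independent. Each
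equals $0$ (inactive) with probability $1-\alpha$, and takes each of the values
$1,\dots,M$ with probability $\alpha/M$. The error probability is
$P_e=\Prob\{\mathcal D(\bY)\ne\bW\}$.
\end{definition}

\begin{definition}\label{def:cap}
A message length $v(n)\ge0$ is \emph{achievable} if $P_e\to0$ for some sequence
of $(\lceil e^{v(n)}\rceil,n)$ codes. A sequence $C(n)$ is a \emph{symmetric
capacity} if, for all $\epsilon\in(0,1)$, the length $(1-\epsilon)C(n)$ is
achievable and the length $(1+\epsilon)C(n)$ is not.
\end{definition}

\noindent\textit{Assumption}: $k_n=O(n)$, and $k_n$ has a limit in
$(0,\infty]$.

The second assumption of~\cite{CG}, that $\ell_ne^{-\delta k_n}\to0$ for all
$\delta>0$ when $k_n$ is unbounded, is not needed. Put
\begin{equation}
C_1(n)=\frac n{2k}\log(1+kP),\qquad
\theta_n=\frac{H_2(\alpha)}{\alpha\,C_1(n)} .
\end{equation}

\begin{theorem}[Capacity of the Gaussian MnAC]\label{thm:main}
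\mbox{}

\noindent(1) Let $k_n$ be unbounded, and let
\begin{equation}\label{eq:C}
C(n)=\left(\frac n{2k}\log(1+kP)-\frac{H_2(\alpha)}{\alpha}\right)^+ .
\end{equation}
\begin{itemize}
\item If $(1-\theta_n)\log k\to+\infty$, in particular if
$\limsup\theta_n<1$, then $C(n)$ is a symmetric capacity.
\item If $(1-\theta_n)\log k\to-\infty$, in particular if
$\liminf\theta_n>1$, then $C(n)=0$ eventually and no message length is
achievable.
\item If $\theta_n\to1$, then $\epsilon C_1(n)$ is not achievable for any
$\epsilon>0$.
\end{itemize}

\noindent(2) Let $\ell_n$ be unbounded and $k_n$ bounded. Every achievable $v$
satisfies
\begin{equation}\label{eq:sub}
v(n)+\log\ell_n=o(n)
\end{equation}
along any subsequence on which $\ell_n\to\infty$. Conversely, every $v$
satisfying~\eqref{eq:sub} is achievable. In particular, if $\log\ell_n=o(n)$,
then $\frac n{2s_n}\log s_n$ is achievable for every $s_n\to\infty$.

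\noindent(3) If $\limsup\ell_n=\ell_0<\infty$, then
$\frac n{2\ell_0}\log(1+\ell_0P)$ is a symmetric capacity.
\end{theorem}

This is Theorem~1 of~\cite{CG}, with three provisos made explicit. The
statement printed there fails if any one of them is simply omitted.

First, $\lim k_n>0$. If $k_n\to0$, then with probability tending to one nobody
is active, and the decoder that always says so achieves every message length.

Second, achievability in Case~(2) requires $\log\ell_n=o(n)$,
as~\eqref{eq:sub} shows.

Third, Definition~\ref{def:cap} can fail for~\eqref{eq:C} in the band
$|1-\theta_n|=O(1/\log k)$. For example, take $k=n$ and
$\ell=\lceil\frac{2}{5e}n\sqrt{1+nP}\,\rceil$ for large $n$. Both assumptions
of~\cite{CG} hold. Since $H_2(\alpha)/\alpha=\log(1/\alpha)+1+o(1)$, we get
$C(n)\to\log\frac52$. The lengths $0.9\,C(n)$ and $1.1\,C(n)$ then both mean
$M=3$, so it cannot be that one is achievable and the other is not. We make no
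claim about Definition~\ref{def:cap} inside this band. The converse
of~\cite{CG} does not reach it either, because it carries a factor
$1+\epsilon/(1-\theta_n)$. The journal version~\cite{CCG} assumes that
$\theta_n\to\theta$, and its conclusions for $\theta<1$, $\theta>1$ and
$\theta=1$ are contained in the three items of Case~(1).

We obtain Case~(1) from the following sharper statement. It has no condition
on $\theta_n$, and it locates the threshold for $\log M$ to within $O(n/k)$.

\begin{theorem}[Threshold for unbounded $k_n$]\label{thm:thr}
Let $k_n\to\infty$, let $M=M_n$ be any positive integers, and put
\begin{equation}
D_n=\frac kn\Big(\log M-(1-\theta_n)C_1(n)\Big).
\end{equation}
If $D_n\to+\infty$, then $P_e\to1$ for every sequence of $(M,n)$ codes. If
$D_n\to-\infty$, then $P_e\to0$ for some such sequence.
\end{theorem}

To deduce Case~(1), take $v(n)=\beta_nC_1(n)$ with $\beta_n\ge0$. Since
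$\log\lceil e^v\rceil=v+O(1)$ and $k=O(n)$,
\[
D_n=\tfrac12\big(\beta_n-(1-\theta_n)\big)\log(1+kP)+O(1).
\]
The three items follow by taking, respectively,
$\beta_n=(1\pm\epsilon)(1-\theta_n)$, any $\beta_n\ge0$, and
$\beta_n=\epsilon$. (Outside its main theorem, \cite{CG} also sketches
achievability with a backoff of only $\epsilon n/k$ when $\theta_n$ does not
vanish. We do not recover that refinement.)

Both halves of Theorem~\ref{thm:thr} use two simple facts. Because
$0\le H_2(\alpha)/\alpha-\log(1/\alpha)\le1$ and $k=O(n)$,
\begin{equation}\label{eq:load}
\frac kn\log\frac M\alpha=\frac12\log k+D_n+O(1).
\end{equation}
Also, the number $A$ of active users is binomial, with mean $k$ and variance
at most $k$. With $k_\pm=k(1\pm1/\log k)$, Chebyshev's inequality gives
\begin{equation}\label{eq:conc}
\Prob\{k_-\le A\le k_+\}\ge1-\frac{(\log k)^2}{k}\to1 .
\end{equation}

\section{Proof of the Converse of Theorem~\ref{thm:main}}
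\label{sec:conv}

One lemma serves all three cases.

\begin{lemma}\label{lem:vol}
Let $W$ take finitely many values, with probabilities $p(w)$. Let
$\bY=\bs(W)+\bZ$, where $\bZ$ is standard Gaussian in $\mathbb R^n$ and
independent of $W$. Suppose that $\Exp\|\bs(W)-\bmu\|^2\le nQ$ for some
$\bmu\in\mathbb R^n$. For $\delta>0$, put
$h=\frac n2\big(\log(1+Q)+3\delta\big)$. Then every decoder satisfies
\begin{multline}
\Prob\{\mathcal D(\bY)=W\}\le\Prob\{p(W)>e^{-h}\}+e^{-\delta}\\
+\frac2{n\delta^2}+e^{-n\delta/2}.
\end{multline}
\end{lemma}

\begin{IEEEproof}
Let $R=e^\delta(1+Q)$, and let $\mathcal B$ be the ball of radius $\sqrt{nR}$
about $\bmu$. Its volume is at most $(2\pi eR)^{n/2}$, because the
$\mathcal N(\bmu,RI)$ density is at least $(2\pi eR)^{-n/2}$ on it. Markov's
inequality gives $\Prob\{\bY\notin\mathcal B\}\le e^{-\delta}$. Chebyshev's
inequality gives $\Prob\{\|\bZ\|^2<(1-\delta)n\}\le2/(n\delta^2)$.

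It remains to bound the probability of correct decoding together with
$p(W)\le e^{-h}$, $\bY\in\mathcal B$ and $\|\bZ\|^2\ge(1-\delta)n$. On this
event the joint density of $(W,\bY)$ is at most
$e^{-h}(2\pi)^{-n/2}e^{-(1-\delta)n/2}$. Each $\by\in\mathcal B$ is decoded to
just one $w$, so the probability is at most this bound times the volume of
$\mathcal B$. That product is at most
$e^{-h}(e^\delta R)^{n/2}=e^{-n\delta/2}$.
\end{IEEEproof}

We apply the lemma with $W=\bW$ and $\bs(\bW)=\sum_i\bs_i(W_i)$.

\textit{Case (1).} Suppose that $D_n\to+\infty$, and fix $\delta>0$. The users
are independent, so their variances add, and we may take $\bmu=\Exp\,\bs(\bW)$
and $Q=kP$. Thus $h/n=\frac12\log k+O(1)$. On the other hand,
$p(\bW)\le(\alpha/M)^A$. When $A\ge k_-$, \eqref{eq:load} therefore gives
\[
\frac1n\log\frac1{p(\bW)}\ge\frac12\log k+\Big(1-\frac1{\log k}\Big)D_n+O(1),
\]
which exceeds $h/n$ for large $n$. By~\eqref{eq:conc} and
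Lemma~\ref{lem:vol}, $\limsup(1-P_e)\le e^{-\delta}$. Since $\delta$ is
arbitrary, $P_e\to1$. This is the first half of Theorem~\ref{thm:thr}.

\textit{Case (2).} If the claim fails, there are $\epsilon>0$ and a subsequence
on which $P_e\to0$, $\ell\to\infty$ and $\log(\ell M)\ge\epsilon n$. Fix an
integer $j$ with $2j\epsilon>\log(1+j^2P)+3$, and condition on $A=j$. Then
$\bW$ is uniform on $\binom\ell jM^j\ge(\ell M/j)^j$ tuples, and
$\|\bs(\bW)\|^2\le j^2nP$. Apply Lemma~\ref{lem:vol} with $\bmu=\mathbf 0$,
$Q=j^2P$ and $\delta=1$. For large $n$ we have $p(\bW)\le e^{-h}$, so the
conditional error probability is at least $1-e^{-1}-o(1)$. But
$\Prob\{A=j\}\to e^{-\kappa}\kappa^j/j!>0$, where $\kappa=\lim k_n$. This
contradicts $P_e\to0$.

\textit{Case (3).} Pass to a subsequence with $\ell=\ell_0$, and condition on
$A=\ell_0$. This event has probability $(k/\ell_0)^{\ell_0}$, which is bounded
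away from zero. The messages are now independent and uniform on
$\{1,\dots,M\}$, so we may take $Q=\ell_0P$. Suppose that
$\log M\ge(1+\epsilon)\frac n{2\ell_0}\log(1+Q)$, and put
$\delta=\frac\epsilon3\log(1+Q)$. Then $p(\bW)=M^{-\ell_0}\le e^{-h}$, so the
conditional error probability is at least $1-e^{-\delta}-o(1)$. Hence $P_e$
does not vanish.

\section{Proof of the Achievability of Theorem~\ref{thm:main}}
\label{sec:ach}

Cases (1) and (2) use the same scheme. Its one parameter is a real number
$K\ge1$, the largest number of active users that the receiver considers.

\begin{itemize}
\item \textit{Codebook construction:} Draw $\ell M$ vectors $\bS_i(w)$, for
$1\le i\le\ell$ and $1\le w\le M$, independently from
$\mathcal N(\mathbf 0,\frac P2I)$. Put $\bS_i(0)=\mathbf 0$.
\item \textit{Transmission:} User $i$ sends $\bS_i(W_i)$ if
$\|\bS_i(W_i)\|^2\le nP$, and sends $\mathbf 0$ otherwise.
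\item \textit{Decoding:} Among the tuples $(w_1,\dots,w_\ell)$ with at most $K$
nonzero entries, choose one that minimizes $\|\bY-\sum_i\bS_i(w_i)\|$. Break
ties in a fixed order.
\end{itemize}

Define $q>0$ and $z\in(0,1)$ by
\begin{equation}
(1+q)^2=1+\frac P8,\qquad z=(1+Kq)^{-n/(2K)} .
\end{equation}

\begin{lemma}\label{lem:ub}
Suppose that $K\to\infty$, $K=O(n)$, $\Prob\{A>K\}\to0$ and $\ell Mz=o(n)$.
Then $P_e\to0$ for some sequence of $(M,n)$ codes.
\end{lemma}

\begin{IEEEproof}
It suffices to show that the error probability vanishes on average over the
codebook. By the Chernoff bound, the probability that some active user is
silenced is at most $k\,\Prob\{\chi_n^2>2n\}\le k(2/e)^{n/2}\to0$. So we may
analyze the system in which nobody is silenced. Since $\Prob\{A>K\}\to0$, we
may also fix a message tuple with at most $K$ active users.

A competing tuple is determined by the set $T$ of transmitted codewords that
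it omits and the set $U$ of other codewords that it includes. Put $t=|T|$,
$u=|U|$ and $m=\max(t,u)$, so that $1\le m\le K$. The difference $\bD$ between
the true and the competing superposition has independent
$\mathcal N(0,(t+u)P/2)$ entries. Hence the competitor is at least as close to
$\bY$ as the truth with probability
\begin{align}
\Prob\{\|\bZ+\bD\|\le\|\bZ\|\}&\le\Exp\,e^{-\|\bD\|^2/8}\nonumber\\
&=\big(1+(t+u)P/8\big)^{-n/2}.\label{eq:pair}
\end{align}
Using first $m\ge1$, and then Bernoulli's inequality with exponent $m/K\le1$,
we have
\begin{align*}
1+(t+u)P/8&\ge1+m(2q+q^2)\\
&\ge(1+q)(1+mq)\\
&\ge(1+q)(1+Kq)^{m/K}.
\end{align*}
So~\eqref{eq:pair} is at most $(1+q)^{-n/2}z^m$. For any $\eta\in[z,1]$,
\[
z^m=\eta^m(z/\eta)^m\le\eta^{t}(z/\eta)^{u}.
\]
Now let $T$ range over all subsets of the transmitted codewords, and $U$ over
all subsets of the $\ell M$ codewords. By the union bound and the binomial
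theorem, the probability of a decoding error is at most
\begin{multline}\label{eq:sum}
(1+q)^{-n/2}(1+\eta)^K(1+z/\eta)^{\ell M}\\
\le\exp\Big(-\frac n2\log(1+q)+\eta K+\frac{\ell Mz}\eta\Big).
\end{multline}
We have $z\to0$, because $K\to\infty$ and $K=O(n)$. Therefore
$\eta=\max\{z,\sqrt{\ell Mz/n}\}$ tends to zero. With this choice the last two
terms in the exponent are $o(n)$, and~\eqref{eq:sum} vanishes.
\end{IEEEproof}

\textit{Case (1).} Suppose that $D_n\to-\infty$, and take $K=k_+$. The first
three hypotheses of Lemma~\ref{lem:ub} hold by~\eqref{eq:conc} and the
Assumption. Moreover,
\[
\frac kn\log\frac1z=\frac{\log(1+Kq)}{2(1+1/\log k)}=\frac12\log k+O(1).
\]
Subtracting this from~\eqref{eq:load}, and using $1/\alpha=\ell/k$, gives
\[
\frac kn\log\frac{\ell Mz}k=D_n+O(1)\to-\infty .
\]
Since $k=O(n)$, it follows that $\ell Mz=o(k)$, and so $\ell Mz=o(n)$.
Lemma~\ref{lem:ub} now gives the second half of Theorem~\ref{thm:thr}.

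\textit{Case (2).} Under~\eqref{eq:sub} we have $\log(\ell M)=o(n)$. Take
$K=n/(1+\log(\ell M))$. Then $K\le n$, $K\to\infty$ and
$\Prob\{A>K\}\le k/K\to0$. Once $1+Kq\ge e^2$, we have
$z\le e^{-n/K}\le1/(\ell M)$. So Lemma~\ref{lem:ub} applies.

\textit{Case (3).} We use time sharing and Shannon's
theorem~\cite[Thm.~9.1.1]{CT}. It states that, on the single-user channel with
unit Gaussian noise and for any rate $r<\frac12\log(1+P')$, there are codes of
length $N$ with at least $e^{Nr}$ codewords, each of energy at most $NP'$, whose
maximal error probability vanishes as $N\to\infty$.

For large $n$ there are at most $\ell_0$ users. Give each of them
$N+1=\lfloor n/\ell_0\rfloor$ channel uses of its own, and fix $P'<\ell_0P$. An
active user sends the symbol $n^{1/4}$, followed by a codeword of such a code.
Its energy is at most $\sqrt n+nP'/\ell_0$, which is below $nP$ for large $n$.
The receiver compares the first output of each slot with $n^{1/4}/2$, and
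decodes the rest of the slot if that threshold is exceeded. Each of these at
most $2\ell_0$ decisions errs with vanishing probability. Since
$N\sim n/\ell_0$ and $P'$ can be arbitrarily close to $\ell_0P$, the length
$(1-\epsilon)\frac n{2\ell_0}\log(1+\ell_0P)$ is achievable for every
$\epsilon\in(0,1)$. This completes the proof of Theorem~\ref{thm:main}.

\end{document}
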